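\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Pt}{\mathcal{P}_{2}}

\begin{document}

\title[Propagation of chaos and the heat flow]{Propagation of chaos, Wasserstein gradient flows and the heat flow of the empirical measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berman and \"Onnheim showed that the stochastic gradient flow of a Lipschitz, $\lambda$-convex $N$-particle energy converges, as $N\to\infty$, to the Wasserstein gradient flow of the free energy. We give a short proof of their theorem. Over one time step, the noise acts on the empirical measure approximately as the heat flow. This leads to three inequalities, in whose sum all random energy and entropy terms cancel, and Gronwall's lemma concludes the argument. The proof needs no $N$-particle entropy, no Wasserstein space over the Wasserstein space and no extraction of subsequences.
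\end{abstract}

\maketitle

\section{Introduction}

In their probabilistic approach to toric K\"ahler--Einstein metrics, Berman and \"Onnheim \cite{bo} encountered particle systems whose forces are bounded but become discontinuous in the many particle limit. The classical theory of propagation of chaos for Lipschitz forces \cite{sz} does not cover such systems. The main result of \cite{bo} says that a lower bound on the Hessian of the energy can take the place of the Lipschitz bound on the forces. The purpose of this paper is to give a simpler proof of that result.

\subsection{Propagation of chaos and the limiting gradient flow}

Let $E^{(N)}$ be a symmetric function on $(\R^n)^N$, fix an inverse temperature $\beta\in\,]0,\infty[$ and put $\sigma:=\sqrt{2/\beta}$. The particles move according to
\begin{equation}\label{eq:sde}
dx_i(t)=-\nabla_{x_i}E^{(N)}(x(t))\,dt+\sigma\,dB_i(t),\qquad i=1,\dots,N,
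\end{equation}
where the $B_i$ are independent Brownian motions. The empirical measure of a configuration $x$ is $\delta_N(x):=\frac1N\sum_i\delta_{x_i}$, and we abbreviate $\delta_N(t):=\delta_N(x(t))$. Let $\Pt=\Pt(\R^n)$ be the space of probability measures with finite second moment, equipped with the $L^2$-Wasserstein distance $W$. The \emph{Main Assumptions} are as follows, with $L$ and $\lambda$ independent of $N$.
\begin{enumerate}
\item[(A1)] $|E^{(N)}(x)-E^{(N)}(y)|\le L\sum_i|x_i-y_i|$.
\item[(A2)] $E^{(N)}(x)-\frac\lambda2\sum_i|x_i|^2$ is convex on $(\R^n)^N$.
\item[(A3)] There is a continuous function $E$ on $\Pt$ such that, for every $R>0$,
\[
\varepsilon_N(R):=\sup_{|x_1|,\dots,|x_N|\le R}\Big|\tfrac1NE^{(N)}(x)-E(\delta_N(x))\Big|\to0\quad\text{as }N\to\infty .
\]
\end{enumerate}
These are the assumptions of \cite{bo}; see Section \ref{sub:assumptions} for two comments on their formulation. The free energy is
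\[
F:=E+\frac1\beta H,
\]
where $H(\mu):=\int f\log f\,dx$ if $\mu=f\,dx$, and $H(\mu):=\infty$ if $\mu$ has no density.

\begin{thm}[{\cite[Theorem 1.1]{bo}}]\label{thm:main}
Assume (A1)--(A3), and let the initial positions $x_i(0)$ be independent with common law $\mu_0\in\Pt$. Let $\mu_t$ be the Wasserstein gradient flow of $F$ starting at $\mu_0$. Then, for every $t>0$,
\[
\lim_{N\to\infty}\Ex\,W^2(\delta_N(t),\mu_t)=0 .
\]
In particular, $\delta_N(t)$ converges in law to the deterministic measure $\mu_t$.
\end{thm}

As in \cite{bo}, the gradient flow is defined by the Evolution Variational Inequality (EVI) of Ambrosio--Gigli--Savar\'e \cite{ags}, which is recalled in Section \ref{sub:flows}.

\subsubsection{Idea of the proof and comparison with earlier proofs}

One would like to use $\delta_N(t)$ as a test measure in the EVI for $\mu_t$, but its entropy is infinite. The noise itself supplies the remedy. Let $P_h$ be the heat semigroup of $\sigma B_i$ and set $\rho:=P_h\delta_N(t)$. This random measure has finite entropy. By the law of large numbers, it is close to the empirical measure obtained by switching off the forces during $[t,t+h]$. When $\lambda=0$ we then have
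\begin{align*}
W^2(\delta_N(t+h),\mu_{t+h})&\le W^2(\rho,\mu_{t+h})+2h\big(E(\mu_{t+h})-E(\rho)\big)+\text{error},\\
W^2(\rho,\mu_{t+h})&\le W^2(\rho,\mu_t)+2h\big(F(\rho)-F(\mu_{t+h})\big),\\
W^2(\rho,\mu_t)&\le W^2(\delta_N(t),\mu_t)+\tfrac{2h}{\beta}\big(H(\mu_t)-H(\rho)\big).
\end{align*}
The first line comes from the convexity of $E^{(N)}$, with an error of mean size $O(h^{3/2})$ for large $N$. The second line is the EVI for $\mu_t$, and the third is the EVI for the heat flow. Upon adding the three lines $\rho$ disappears. What remains is $\frac{2h}{\beta}(H(\mu_t)-H(\mu_{t+h}))$, which telescopes over the time steps.

The earlier proofs work with the law of the whole system. In \cite{bo} this law is discretized by minimizing movements on $\Pt(\R^{nN})$ and embedded isometrically in $\Pt(\Pt)$. Each step of the scheme is passed to the limit by compactness and the Robinson--Ruelle bound on the mean entropy \cite{rr}. The discretization is then removed by means of the error estimates of \cite{ags}. The method is extended to singular interactions in \cite{bo2}.

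The most direct earlier argument that we know is due to Carrillo--Delgadino--Pavliotis \cite{cdp}, who treat pair potentials (not necessarily Lipschitz). They pass to the limit in the $N$-particle EVI. This requires the isometry and the de Finetti type results of \cite{hm}, compactness of curves in $\Pt(\Pt)$, $\Gamma$-convergence of the mean free energies, and the identification of a gradient flow on $\Pt(\Pt)$.

None of these tools is used below. From the theory of gradient flows we take only the existence theorem on $\Pt(\R^n)$, which is needed to define $\mu_t$ in the first place, and the fact that the gradient flow of the entropy is the heat flow.

The separate ingredients have well-known sources. Testing two variational inequalities against each other is the comparison technique of \cite[Chapter 4]{ags}. Adding the inequalities for two parts of a functional underlies the Trotter formula of Cl\'ement--Maas \cite{cm}. Closest to our argument is the analysis of the Langevin algorithm by Durmus--Majewski--Miasojedow \cite{dmm}, where the EVI for a heat step is combined with the convexity inequality for a gradient step. In those works the measures are deterministic. What appears to be new is to apply the splitting pathwise to the empirical measure, so that the entropy never has to be considered in dimension $nN$.

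\subsubsection{Generalizations}\label{sub:gen}

The same proof gives $\Ex\sup_{t\le T}W^2(\delta_N(t),\mu_t)\to0$. It also allows dependent initial positions, and inverse temperatures $\beta_N\to\beta\in\,]0,\infty]$. The details are given in Section \ref{sub:genproof}.

\subsection{Organization}

Section \ref{sec:proof} contains the complete proof of Theorem \ref{thm:main}: after some preparations, the argument outlined above is carried out in Sections \ref{sub:flows}--\ref{sub:conclusion}. Section \ref{sec:compl}, which is not needed for the proof, treats the permanental energies of \cite{bo}, the generalizations and the formulation of the assumptions.

\section{Setup and proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Notation}

For configurations $x,y\in(\R^n)^N$ we write
\[
\langle x,y\rangle:=\frac1N\sum_ix_i\cdot y_i,\qquad\|x\|^2:=\langle x,x\rangle,\qquad E_N:=\frac1NE^{(N)} .
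\]
A Lipschitz function cannot be strongly convex, so $\kappa:=-\lambda\ge0$. By Birkhoff's theorem on doubly stochastic matrices,
\begin{equation}\label{eq:birkhoff}
W(\delta_N(x),\delta_N(y))=\min_{\pi\in S_N}\|x-y_\pi\|,\qquad y_\pi:=(y_{\pi(1)},\dots,y_{\pi(N)}).
\end{equation}
We let $P_h\alpha$ be the convolution of $\alpha\in\Pt$ with the law of $\sigma B_1(h)$. Thus
\begin{equation}\label{eq:heatdist}
W^2(P_h\alpha,\alpha)\le n\sigma^2h .
\end{equation}

\subsection{A law of large numbers}

We need the law of large numbers for points that are not identically distributed. The usual quantization argument applies.

\begin{lem}\label{lem:lln}
For each $N$, let $z_1,\dots,z_N$ be random points in $\R^n$ which are conditionally independent given some $\sigma$-algebra, and let $\rho_N$ be the average of their conditional laws. If the variables $|z_i|^2$ are uniformly integrable with respect to $i$ and $N$, then $\Ex\,W^2(\delta_N(z),\rho_N)\to0$.
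\end{lem}

\begin{proof}
Given $\epsilon>0$, choose $R$ with $\Ex\,|z_i|^21_{\{|z_i|>R\}}\le\epsilon^2$ for all $i$ and $N$. Choose a Borel map $q$ from $\R^n$ to a finite subset $S$ of the ball $\{|u|\le R\}$, such that $|q(u)-u|\le\epsilon$ on the ball and $q=0$ outside it. Both $\Ex\,W^2(\delta_N(z),q_*\delta_N(z))$ and $\Ex\,W^2(\rho_N,q_*\rho_N)$ are at most $\frac1N\sum_i\Ex|z_i-q(z_i)|^2\le2\epsilon^2$.

For $p\in S$, the mass $q_*\delta_N(z)(\{p\})$ is an average of $N$ conditionally independent indicators. Its conditional mean is $q_*\rho_N(\{p\})$ and its conditional variance is at most $1/N$. Leaving the common mass in place and moving the rest gives
\[
\Ex\,W^2(q_*\delta_N(z),q_*\rho_N)\le4R^2\sum_{p\in S}\Ex\big|q_*\delta_N(z)(\{p\})-q_*\rho_N(\{p\})\big|\le\frac{4R^2|S|}{\sqrt N}.
\]
Hence $\limsup_N\Ex\,W^2(\delta_N(z),\rho_N)\le12\epsilon^2$.
\end{proof}

In particular $\Ex\,W^2(\delta_N(0),\mu_0)\to0$. Applying the lemma to independent samples also shows that every $\nu\in\Pt$ is the $W$-limit of the empirical measures of some deterministic configurations of $N$ points in its support.

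\subsection{The macroscopic energy}

The Main Assumptions carry over to $E$.

\begin{lem}\label{lem:energy}
Let $\gamma\in\Pt(\R^n\times\R^n)$, and for $s\in[0,1]$ let $\gamma_s$ be its image under $(u,v)\mapsto(1-s)u+sv$. Then
\begin{gather}
|E(\gamma_1)-E(\gamma_0)|\le L\int|u-v|\,d\gamma,\label{eq:lip}\\
E(\gamma_s)\le(1-s)E(\gamma_0)+sE(\gamma_1)+\frac\kappa2s(1-s)\int|u-v|^2\,d\gamma.\label{eq:conv}
\end{gather}
Moreover, for all $x\in(\R^n)^N$, $\rho\in\Pt$ and $R>0$,
\begin{equation}\label{eq:approx}
|E_N(x)-E(\rho)|\le\varepsilon_N(R)+\frac{2L}{R}\|x\|^2+L\,W(\delta_N(x),\rho).
\end{equation}
\end{lem}

\begin{proof}
All terms in \eqref{eq:lip} and \eqref{eq:conv} are continuous in $\gamma$, so we may assume that $\gamma$ has compact support. Take $N$ points $(x_i,y_i)$ in this support whose empirical measures tend to $\gamma$. By (A3), $E_N((1-s)x+sy)\to E(\gamma_s)$ for every $s$. The two inequalities are therefore the limits of (A1) and (A2), divided by $N$.

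By \eqref{eq:lip}, $E$ is $L$-Lipschitz for $W$, so it suffices to prove \eqref{eq:approx} for $\rho=\delta_N(x)$. Move the points with $|x_i|>R$ to the origin. By (A1) and \eqref{eq:lip}, this changes each of $E_N(x)$ and $E(\delta_N(x))$ by at most $\frac LN\sum_{|x_i|>R}|x_i|\le L\|x\|^2/R$. Now apply (A3).
\end{proof}

\subsection{The gradient flow and the heat flow}\label{sub:flows}

We use the following standard result.

\begin{thm}[{\cite[Theorems 4.0.4 and 11.2.1]{ags}}]\label{thm:ags}
Let $G:\Pt\to\,]-\infty,\infty]$ be lower semicontinuous, finite on a dense set and $(-\kappa)$-convex along generalized geodesics. Assume that $G(\mu)\ge-C(1+\int|u|^2d\mu)$ for some constant $C$. Then every $\mu_0\in\Pt$ is the starting point of a unique continuous curve $(\mu_t)_{t\ge0}$, locally absolutely continuous for $t>0$, which satisfies the EVI
\[
\frac12\frac{d}{dt}W^2(\mu_t,\rho)\le G(\rho)-G(\mu_t)+\frac\kappa2W^2(\mu_t,\rho)\quad\text{for a.e. }t>0
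\]
whenever $G(\rho)<\infty$. Moreover, $G(\mu_t)$ is finite and non-increasing for $t>0$.
\end{thm}

This curve is the \emph{gradient flow} of $G$. Integrating the EVI and using the monotonicity of $G(\mu_t)$ gives, for $t\ge0$ and $h>0$,
\begin{equation}\label{eq:evi}
W^2(\mu_{t+h},\rho)\le W^2(\mu_t,\rho)+2h\big(G(\rho)-G(\mu_{t+h})\big)+\kappa\int_t^{t+h}W^2(\mu_s,\rho)\,ds .
\end{equation}
The theorem applies to $H/\beta$ with $\kappa=0$, and the corresponding flow is the heat flow $P_t$ (see \cite{jko} and \cite[Proposition 9.3.9 and Theorem 11.2.8]{ags}). Convexity along generalized geodesics means that the inequality \eqref{eq:conv} holds for certain couplings $\gamma$. By Lemma \ref{lem:energy}, $E$ is Lipschitz and satisfies this inequality for all couplings. Hence the theorem applies to $F$ as well. From now on $\mu_t$ is the gradient flow of $F$.

\begin{prop}\label{prop:flow}
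Let $\alpha\in\Pt$, let $t,h>0$ and put $\rho:=P_h\alpha$. Then
\begin{multline*}
W^2(\rho,\mu_{t+h})\le W^2(\alpha,\mu_t)+2h\big(E(\rho)-E(\mu_{t+h})\big)\\
+\frac{2h}{\beta}\big(H(\mu_t)-H(\mu_{t+h})\big)+\kappa\int_t^{t+h}W^2(\rho,\mu_s)\,ds .
\end{multline*}
\end{prop}

\begin{proof}
The entropies of $\rho$, $\mu_t$ and $\mu_{t+h}$ are finite. For the heat flow starting at $\alpha$, with test measure $\mu_t$, inequality \eqref{eq:evi} reads
\[
W^2(\rho,\mu_t)\le W^2(\alpha,\mu_t)+\frac{2h}{\beta}\big(H(\mu_t)-H(\rho)\big).
\]
Add this to \eqref{eq:evi} for $G=F$ with test measure $\rho$. The terms $H(\rho)$ cancel.
\end{proof}

\subsection{One time step of the particle system}

The drift in \eqref{eq:sde} is defined almost everywhere and is bounded. By Girsanov's theorem \cite[Section 5.3]{ks} there is a solution, unique in law, and $x(s)$ has a density for $s>0$. Thus, almost surely, the gradient $\xi(s):=\nabla E^{(N)}(x(s))$ exists for almost every $s$, and
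\begin{equation}\label{eq:integral}
x(t)=x(0)-\int_0^t\xi(s)\,ds+\sigma B(t).
\end{equation}
By (A1) and (A2) we have $|\xi_i(s)|\le L$ and, for every configuration $y$,
\begin{equation}\label{eq:subgrad}
\langle\xi(s),y-x(s)\rangle\le E_N(y)-E_N(x(s))+\frac\kappa2\|y-x(s)\|^2 .
\end{equation}

\begin{prop}\label{prop:particles}
Fix $t\ge0$, $h\in\,]0,1]$ and $\nu\in\Pt$, and put $\rho:=P_h\delta_N(t)$. Then, almost surely,
\[
W^2(\delta_N(t+h),\nu)\le(1+2\kappa h)\,W^2(\rho,\nu)+2h\big(E(\nu)-E(\rho)\big)+r_N,
\]
where $r_N\ge0$ and $\limsup_N\Ex\,r_N\le Ch^{3/2}$. The constant $C$ depends only on $n$, $L$, $\kappa$ and $\sigma$.
\end{prop}

\begin{proof}
Let $z:=x(t)+\sigma(B(t+h)-B(t))$, so that $x(t+h)=z-\int_t^{t+h}\xi(s)\,ds$. For $s\in[t,t+h]$ the distance $e(s):=\|x(s)-z\|$ is at most $Lh+\sigma\|B(t+h)-B(s)\|$. Hence
\begin{equation}\label{eq:e}
\Ex\,e(s)^2\le(2L^2+2n\sigma^2)h .
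\end{equation}
Since $\|\xi(s)\|\le L$ and $E_N$ is $L$-Lipschitz for $\|\cdot\|$, replacing $x(s)$ by $z$ in \eqref{eq:subgrad} gives
\[
\langle\xi(s),y-z\rangle\le E_N(y)-E_N(z)+\kappa\|y-z\|^2+2Le(s)+\kappa e(s)^2 .
\]
Expanding the square, we obtain, for all configurations $y$ simultaneously,
\begin{align*}
\|x(t+h)-y\|^2&\le\|z-y\|^2+2\int_t^{t+h}\langle\xi(s),y-z\rangle\,ds+L^2h^2\\
&\le(1+2\kappa h)\|z-y\|^2+2h\big(E_N(y)-E_N(z)\big)+r,
\end{align*}
where $r:=L^2h^2+\int_t^{t+h}(4Le(s)+2\kappa e(s)^2)\,ds$. By \eqref{eq:e}, $\Ex\,r\le Ch^{3/2}$. Neither $r$ nor $E_N(y)$ depends on the labelling of $y$. Minimizing over the labellings, by \eqref{eq:birkhoff}, yields
\begin{multline}\label{eq:step}
W^2(\delta_N(t+h),\delta_N(y))\le(1+2\kappa h)\,W^2(\delta_N(z),\delta_N(y))\\
+2h\big(E_N(y)-E_N(z)\big)+r .
\end{multline}

Now choose deterministic configurations $y$ with $\delta_N(y)\to\nu$. Given the past up to time $t$, the points $z_i$ are independent, and the average of their laws is $\rho$. By \eqref{eq:integral},
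\[
|z_i|\le|x_i(0)|+Lt+\sigma|B_i(t+h)| .
\]
The right-hand side is square integrable, and its law depends neither on $i$ nor on $N$. So $\Ex\|z\|^2$ is bounded, and Lemma \ref{lem:lln} gives $\Ex\,W^2(\delta_N(z),\rho)\to0$. Letting first $N\to\infty$ and then $R\to\infty$ in \eqref{eq:approx} shows that $\Ex|E_N(z)-E(\rho)|\to0$ and $E_N(y)\to E(\nu)$.

The distances in \eqref{eq:step} are bounded in $L^2$. We may therefore replace $\delta_N(y)$, $\delta_N(z)$, $E_N(y)$, $E_N(z)$ in \eqref{eq:step} by $\nu$, $\rho$, $E(\nu)$, $E(\rho)$, at the cost of an error that tends to zero in $L^1$. Define $r_N$ as $r$ plus the absolute value of this error.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{thm:main}}\label{sub:conclusion}

Fix $T>0$. Since $H(\mu_0)$ may be infinite, we give the gradient flow a head start $\tau\in\,]0,1]$. On $[\tau,T+\tau]$ the function $F(\mu_s)$ is finite and monotone and $E(\mu_s)$ is continuous, so $|H(\mu_s)|\le M$ there, for some $M=M(\tau)$. Let $\omega$ be the modulus of continuity of $s\mapsto\mu_s$ on $[0,T+1]$. For an integer $K\ge T$ and $0\le k\le K$, put
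\[
h:=T/K,\qquad s_k:=\tau+kh,\qquad D_k:=W^2(\delta_N(kh),\mu_{s_k}).
\]
For $k<K$ let $\rho_k:=P_h\delta_N(kh)$. By \eqref{eq:heatdist} and the triangle inequality, for $s\in[s_k,s_{k+1}]$,
\[
W^2(\rho_k,\mu_s)\le3\big(D_k+\eta(h)\big),\qquad\eta(h):=n\sigma^2h+\omega(h)^2 .
\]
Apply Proposition \ref{prop:particles} with $t=kh$ and $\nu=\mu_{s_{k+1}}$, calling the error $r_{N,k}$. Apply Proposition \ref{prop:flow} with $t=s_k$ and $\alpha=\delta_N(kh)$. When the two inequalities are added the energies cancel, leaving
\[
D_{k+1}\le D_k+\frac{2h}{\beta}\big(H(\mu_{s_k})-H(\mu_{s_{k+1}})\big)+9\kappa h\big(D_k+\eta(h)\big)+r_{N,k}.
\]
Summing over the time steps gives $D_k\le A+9\kappa h\sum_{j<k}D_j$ for all $k\le K$, where
\[
A:=D_0+\frac{4hM}{\beta}+9\kappa T\eta(h)+\sum_{j<K}r_{N,j}.
\]
By induction, $D_k\le(1+9\kappa h)^kA\le e^{9\kappa T}A$. Lemma \ref{lem:lln} gives $\Ex D_0\to W^2(\mu_0,\mu_\tau)$, and hence
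\begin{equation}\label{eq:final}
\limsup_{N\to\infty}\Ex\max_{k\le K}D_k\le e^{9\kappa T}\Big(\omega(\tau)^2+\frac{4hM}{\beta}+9\kappa T\eta(h)+CT\sqrt h\Big).
\end{equation}
Finally, $W^2(\delta_N(T),\mu_T)\le2D_K+2\omega(\tau)^2$. Letting $K\to\infty$ and then $\tau\to0$ shows that $\Ex\,W^2(\delta_N(T),\mu_T)\to0$. \qed

\section{Permanental processes and complements}\label{sec:compl}

\subsection{The permanental energy}

We check that the example which motivated \cite{bo} is covered. Let $P\subset\R^n$ be a convex body with uniform probability measure $\nu_P$. Let $p_1,\dots,p_N$ be the points of $P\cap(\Z/k)^n$, so that $N=N_k=O(k^n)$, and set
\[
E^{(N)}(x):=\frac1k\log\sum_{\pi\in S_N}e^{k\sum_ix_i\cdot p_{\pi(i)}} .
\]
This function is convex and $\nabla_{x_i}E^{(N)}\in P$, which gives (A1) and (A2). Put
\[
\Phi(\mu,\nu):=\frac12\Big(\int|u|^2d\mu+\int|u|^2d\nu-W^2(\mu,\nu)\Big).
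\]
By \eqref{eq:birkhoff}, $\Phi(\delta_N(x),\delta_N(p))=\max_\pi\langle x,p_\pi\rangle$. Comparing the sum with its largest term, we get
\[
0\le E_N(x)-\Phi(\delta_N(x),\delta_N(p))\le\frac{\log N!}{kN}\le\frac{\log N}{k}\to0 .
\]
Now $\delta_N(p)\to\nu_P$, and $\Phi$ is uniformly continuous on pairs of measures supported in a fixed ball. So (A3) holds with $E=\Phi(\cdot,\nu_P)$, and Theorem \ref{thm:main} applies along the sequence $N_k$.

\subsection{Proof of the generalizations in Section \ref{sub:gen}}\label{sub:genproof}

\begin{itemize}
\item \emph{Uniformity in time.} The estimate \eqref{eq:final} controls all the times $kh$ at once. For $|t-kh|\le h$,
\[
\|x(t)-x(kh)\|^2\le2L^2h^2+\frac{2\sigma^2}{N}\sum_iw_i(h)^2,
\]
where $w_i$ is the modulus of continuity of $B_i$ on $[0,T]$. The mean of the right-hand side does not depend on $N$ and tends to zero with $h$. Hence $\Ex\sup_{t\le T}W^2(\delta_N(t),\mu_t)\to0$.

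\item \emph{Initial data.} We have used only that $\Ex\,W^2(\delta_N(0),\mu_0)\to0$, that the $|x_i(0)|^2$ are uniformly integrable, and that $x(0)$ is independent of the noise.

\item \emph{Varying temperature.} If the noise has strength $\sigma_N\to\sigma$, then the average conditional law of the $z_i$ in Proposition \ref{prop:particles} lies within distance $|\sigma_N-\sigma|\sqrt{nh}$ of $\rho$. This error is absorbed in $r_N$. If $\beta=\infty$, then $P_h$ is the identity, $F=E$, and the entropy terms are absent. If $\sigma_N=0$, one reads $\xi(s)$ as a subgradient of $E^{(N)}$.
\end{itemize}

\subsection{On the formulation of the Main Assumptions}\label{sub:assumptions}

Condition (A3) is stated as in the introduction of \cite{bo}. In \cite[Section 2.3]{bo} the $E_N$ are instead extended to uniformly Lipschitz functions on $\Pt$ which converge pointwise to $E$. This implies (A3), since such convergence is uniform on compact sets, and the probability measures on a closed ball form a compact set.

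Condition (A2) is joint $\lambda$-convexity on $(\R^n)^N$, which is what \cite{bo} assumes and uses. The introduction of \cite{bo} also paraphrases it as $\nabla^2_{x_i}E^{(N)}\ge\lambda I$ for each $i$. Taken literally, this weaker condition would not suffice. Indeed, let $n=\beta=1$, $\mu_0=\delta_0$ and
\[
E^{(N)}(x)=-Ng(\bar x),\qquad\bar x:=\frac1N\sum_ix_i,\qquad g(u):=\sqrt{u^2+N^{-2}} .
\]
Then (A1) and (A3) hold, and $\partial^2_{x_i}E^{(N)}\ge-1$. By It\^o's formula, the drift of $g(\bar x(t))$ is
\[
(g')^2+g''/N=1-v^{-2}+v^{-3}\ge3/4,\qquad v:=Ng\ge1 .
\]
Thus $\Ex|\bar x(t)|\ge3t/4-1/N$, while the law of $\bar x(t)$ is symmetric about $0$. Since the $x_i(t)$ are bounded in $L^2$, a deterministic limit of $\delta_N(t)$ would force $\bar x(t)\to0$ in $L^1$. So no such limit exists for $t>0$.

\end{document}
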